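\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\YExt}{\operatorname{YExt}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
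\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Db}{\mathrm D^{\mathrm b}}

\title{The optimal stabilization bound for alternating HRS tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 16G10, 18E40}
\keywords{HRS tilt, torsion pair, realization functor, HRS height,
stabilization index}

\begin{document}
\begin{abstract}
Han and He showed that alternating HRS tilts of a torsion pair over a basic
finite-dimensional algebra are derived equivalences from step $2d+1$ onward,
where $d$ is the length of the radical. We prove that the best possible bound
is $\max\{2,\lfloor(2d-1)/3\rfloor\}$. It is attained for every $d\ge1$ and
over every field. The proof rests on a formula for the first HRS ideal and on
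a criterion for the even steps, both valid for arbitrary torsion pairs. We
also show that the leading coefficient cannot be lowered for torsion pairs
induced by two-term silting complexes.
\end{abstract}
\maketitle

\section{Introduction}

A torsion pair in an abelian category $\A$ determines a heart $\B$ in
$\Db(\A)$, its Happel--Reiten--Smal{\o} tilt \cite{HRS}, and a realization
functor $\Db(\B)\to\Db(\A)$ \cite{BBD}. Chen, Han and Zhou \cite{CHZ} showed
that tilting $\B$ backward in its own derived category yields a full
subcategory of $\A$. The realization functor is an equivalence precisely when
this subcategory is all of $\A$. An explicit model of the double tilt is due to
Noohi \cite{Noohi}, and Pavon \cite{Pavon} applies the criterion of \cite{CHZ}
to several classes of torsion pairs.

Han and He \cite{HH} iterate this construction. A torsion pair $(\T,\F)$ in
$\A^{(0)}=\mod\Lambda$, tilted alternately forward and backward, gives hearts
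$\A^{(m)}$ and realization functors
\[
G^{(m)}:\Db(\A^{(m)})\longrightarrow\Db(\A^{(m-1)})\qquad(m\ge1).
\]
They identify $\A^{(2n)}$ with $\mod(\Lambda/I_n)$ for a chain of ideals
$0=I_0\subseteq I_1\subseteq\cdots$. The \emph{HRS height} $h_\Lambda(\T)$ is
the least $n$ with $I_{n+1}=I_n$. The \emph{stabilization index}
$\sigma_\Lambda(\T)$ is the least $s\ge1$ such that $G^{(m)}$ is an equivalence
for all $m\ge s$. Put $d_\Lambda=\sum_i(\ell(P_i)-1)$, where $P_i$ runs through
the indecomposable projective modules and $\ell$ denotes length. The main
theorem of \cite{HH} gives
\[
h_\Lambda(\T)\le d_\Lambda,\qquad \sigma_\Lambda(\T)\le2d_\Lambda+1 .
\]
The smallest example of height $n$ in \cite[Theorem~3]{HH} has
$d_\Lambda=4n+2$. In this paper we find the exact maxima.

\begin{thmx}\label{thm:A}
Let $\Lambda$ be a finite-dimensional algebra over any field, and put
$d=d_\Lambda$. Every torsion pair in $\mod\Lambda$ satisfies
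\[
\sigma_\Lambda(\T)\le\max\Bigl\{2,\Bigl\lfloor\frac{2d-1}3\Bigr\rfloor\Bigr\},
\qquad
h_\Lambda(\T)\le\max\Bigl\{1,\Bigl\lfloor\frac{d-1}3\Bigr\rfloor\Bigr\}.
\]
For every field and every $d\ge1$, both bounds are attained by a torsion pair
over an algebra with two simple modules and Loewy length at most three.
\end{thmx}

The proof requires control of the even steps, and a way to compute $I_1$. For
two-term silting complexes, \cite{HH} obtains both from the silting theorem of
Buan and Zhou \cite{BZ} and its dg form \cite{XYZ}. That method is limited to
functorially finite torsion pairs. Our second result has no such restriction.
We write $tX$ for the torsion submodule of $X$.

\begin{thmx}\label{thm:B}
Let $(\T,\F)$ be a torsion pair in $\mod\Lambda$, with $\Lambda$ right
artinian. Let $\partial:P^{-1}\to P^0$ range over the maps of finitely
generated projective modules with cokernel in $\T$.
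\begin{enumerate}
\item For $x\in P^0$, project the torsion submodule of
$\{(p,\lambda)\in P^{-1}\oplus\Lambda:\partial p=x\lambda\}$ to $\Lambda$. The
right ideals obtained in this way have a least member, and it is $I_1$.
\item The functor $G^{(2)}$ is an equivalence if and only if
$\ker\partial\cap P^{-1}I_1\subseteq t(\ker\partial)$ for all $\partial$.
\item Put $h=h_\Lambda(\T)$. If $h\ge1$ and the condition in \textup{(ii)}
holds over $\Lambda/I_{h-1}$, then $\sigma_\Lambda(\T)=2h$. Otherwise
$\sigma_\Lambda(\T)=2h+1$.
\end{enumerate}
\end{thmx}

It follows from (ii) that every nonzero layer $I_n/I_{n-1}$, except possibly
the last, has length at least three. This accounts for the leading coefficient
in Theorem~\ref{thm:A}. The additive constant comes from an analysis of the
algebras with $d_\Lambda\le6$. We also obtain
$\sigma_\Lambda(\T)\le2+\ell(\rad^2\Lambda)$, which extends to all torsion
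pairs the radical-square-zero case of \cite[Corollary~6.7]{HH}. For right
artinian rings, equivalently for the length categories of
\cite[Theorem~3.7]{HH}, we prove
$\sigma_\Lambda(\T)\le\max\{2,\lfloor2d/3\rfloor\}$.

Following the idea of \cite[Section~7]{HH}, we take our examples among
square-zero extensions of the Kronecker algebra. We use different bimodules
and torsion pairs, and the filtration is governed by the commutator of the left
and right actions. A variant gives the following.

\begin{thmx}\label{thm:C}
For every field and every $n\ge1$ there is a finite-dimensional algebra
$\Gamma$ with acyclic quiver and $d_\Gamma=3n+4$ that has a two-term silting
complex of HRS height $n$.
\end{thmx}

This height is one less than the bound of Theorem~\ref{thm:A}. We do not
determine the exact additive constant for silting complexes, nor whether the
bound for right artinian rings can be lowered by one when $3$ divides $d$.

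Section~\ref{sec:prelim} collects the results we use from \cite{CHZ} and
\cite{HH}. Theorem~\ref{thm:B} is proved in Sections~\ref{sec:ideal}
and~\ref{sec:even}, and the upper bounds in Section~\ref{sec:bound}.
Section~\ref{sec:examples} constructs the extremal examples and proves
Theorem~\ref{thm:C}.

\section{Alternating HRS tilts}\label{sec:prelim}

Let $(\T,\F)$ be a torsion pair in an abelian category $\A$. Its forward tilt
$\B\subseteq\Db(\A)$ consists of the complexes with $H^{-1}\in\F$, $H^0\in\T$
and no other cohomology. It carries the torsion pair $(\F[1],\T)$. Let $\Sigma$
be the shift of $\Db(\B)$. The backward tilt $\A'\subseteq\Db(\B)$ is the heart
with torsion pair $(\T,\Sigma^{-1}(\F[1]))$. Thus $\Sigma\A'$ is the forward
tilt of $\B$. We put $\A^{(1)}=\B$ and $\A^{(2)}=\A'$, and repeat the
construction with $\A'$ in place of $\A$.

\begin{proposition}[{\cite[Theorem~A, Propositions~2.4, 3.1, 3.2,
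Corollary~2.8]{CHZ}}]\label{prop:chz}
Let $G:\Db(\B)\to\Db(\A)$ be a realization functor.
\begin{enumerate}
\item $G$ restricts to an exact fully faithful functor $\A'\to\A$ that
identifies the torsion pairs. Its essential image $\C$ consists of the objects
$X\in\A$ that fit into a triangle $X\to B^0\to B^1\to X[1]$ with
$B^0,B^1\in\B$.
\item $G$ is an equivalence if and only if $\C=\A$, if and only if the
canonical map $\YExt^2_\B(F[1],T)\to\Hom_{\Db(\A)}(F[1],T[2])$ is surjective
for all $T\in\T$ and $F\in\F$.
\item $G$ induces bijections $\Ext^1_\B(X,Y)\to\Hom_{\Db(\A)}(X,Y[1])$ for
$X,Y\in\B$. The canonical maps from Yoneda extension groups of bounded hearts
commute with $t$-exact functors.
\end{enumerate}
\end{proposition}

From now on $\A=\mod\Lambda$, the category of finitely generated right modules
over a right artinian ring $\Lambda$. Our statements are Morita invariant, so
we assume that $\Lambda$ is basic. Then $d_\Lambda=\ell(\rad\Lambda)$, where
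$\ell$ always means length as a right module. Let $\{e_i\}$ be a complete set
of primitive orthogonal idempotents, with simple modules $S_i$. Each $S_i$ lies
in $\T$ or in $\F$, and we put
\[
e=\sum_{S_i\in\T}e_i,\qquad f=\sum_{S_i\in\F}e_i=1-e .
\]
Note that $e\Lambda f\subseteq\rad\Lambda$, and that projective covers of
modules in $\T$ belong to $\add e\Lambda$.

We recall the ideal filtration of \cite[Section~4]{HH}, in a form that applies
to right artinian rings. The category $\C$ contains all simple modules, so it
is closed under submodules and quotients \cite[Lemma~3.1]{HH}. Hence there is a
least right ideal $I_1$ with $\Lambda/I_1\in\C$. It annihilates every module in
$\C$. Therefore it is two-sided, lies in $\rad\Lambda$, and
$\C=\mod(\Lambda/I_1)$. Repeating this gives ideals
\[
0=I_0\subseteq I_1\subseteq I_2\subseteq\cdots\subseteq\rad\Lambda,\qquad
\A^{(2n)}\simeq\mod\Lambda_n,\quad\Lambda_n=\Lambda/I_n .
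\]
Each $I_n$ annihilates $\T$ and $\F$, and $I_{n+1}/I_n$ is the first ideal of
the pair $(\T,\F)$ in $\mod\Lambda_n$. The functor $G^{(2n+m)}$ is an
equivalence if and only if the $m$th functor for this pair over $\Lambda_n$ is
one. We call this \emph{restarting at $\Lambda_n$}. In particular,
\begin{equation}\label{eq:odd}
G^{(2n+1)}\text{ is an equivalence}\iff I_{n+1}=I_n\iff n\ge h_\Lambda(\T).
\end{equation}

\section{The first HRS ideal of an arbitrary torsion pair}\label{sec:ideal}

We translate Proposition~\ref{prop:chz}(i) into the language of projective
presentations.

\begin{definition}
A \emph{pointed presentation} $\xi=(\partial,x)$ consists of a map
$\partial:P^{-1}\to P^0$ of finitely generated projective modules with
$\Coker\partial\in\T$, and an element $x\in P^0$. We set
\[
K_\xi=\{(p,\lambda)\in P^{-1}\oplus\Lambda:\partial p=x\lambda\},\qquad
L_\xi=\pi(tK_\xi),
\]
where $\pi$ is the projection to $\Lambda$.
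\end{definition}

\begin{theorem}\label{thm:formula}
One has $I_1\subseteq L_\xi$ for every pointed presentation $\xi$. Equality
holds for some $\xi$ with $P^0\in\add e\Lambda$.
\end{theorem}

\begin{proof}
Given $\xi$, consider the complex
\[
B^1=\bigl[(P^{-1}\oplus\Lambda)/tK_\xi\longrightarrow P^0\bigr],\qquad
(p,\lambda)\longmapsto\partial p-x\lambda,
\]
in degrees $-1,0$. Let $B^0$ be the subcomplex formed by $P^0$ and the image of
$P^{-1}$. Both $H^{-1}(B^0)$ and $H^{-1}(B^1)$ embed in $K_\xi/tK_\xi$, and
both $H^0(B^0)$ and $H^0(B^1)$ are quotients of $\Coker\partial$. Thus
$B^0,B^1\in\B$. Since $B^1/B^0=(\Lambda/L_\xi)[1]$, we get
$\Lambda/L_\xi\in\C$, and so $I_1\subseteq L_\xi$.

Conversely, take a triangle $\Lambda/I_1\to B^0\to B^1\to(\Lambda/I_1)[1]$ with
$B^0,B^1\in\B$. Let $P=[P^{-1}\xrightarrow{\partial}P^0]$ be the part in
degrees $-1,0$ of a minimal projective resolution of $B^0$. The map $P\to B^0$
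is an isomorphism on $H^0$, and $P^0\in\add e\Lambda$. The composite
$\Lambda\to\Lambda/I_1\to B^0$ therefore lifts to a map $\Lambda\to P$, given
by some $x\in P^0$. Put $\xi=(\partial,x)$. The cone of $\Lambda\to P$ has
$H^{-1}\simeq K_\xi$, and its connecting map to $\Lambda$ is $\pm\pi$.
Completing our commutative square to a morphism of triangles shows that
$K_\xi\xrightarrow{\pi}\Lambda\to\Lambda/I_1$ factors through
$H^{-1}(B^1)\in\F$. So it vanishes on $tK_\xi$, and $L_\xi\subseteq I_1$.
\end{proof}

For silting complexes, the identities $I_1\in\T$ and
$\partial(P^{-1}I_1)=P^0I_1$ of the next lemma are in \cite[Lemma~6.2]{HH}.

\begin{lemma}\label{lem:two-sided}
For all $n$ and all $T\in\T$, one has $I_n\in\T$ and
$T\otimes_\Lambda I_n=0$. Consequently
\[
I_n^2=0,\qquad I_n=\Lambda fI_n,\qquad \partial(P^{-1}I_n)=P^0I_n
\]
for every map $\partial:P^{-1}\to P^0$ of projectives with cokernel in $\T$.
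\end{lemma}

\begin{proof}
By Theorem~\ref{thm:formula}, $I_1$ is a quotient of a torsion module, so
$I_1\in\T$. Proposition~\ref{prop:chz}(i) says that
$\C=\A\cap(\B[-1]*\B)$, where $*$ denotes the associative operation of forming
extensions in $\Db(\A)$. Since $\B*\T\subseteq\B$, an extension
$0\to X\to Y\to T\to0$ with $X\in\C$ has $Y\in\C$. Write $T=P/X$ with $P$
finitely generated projective. Then $P/XI_1$ is an extension of $T$ by
$X/XI_1\in\C$, so it is annihilated by $I_1$. Thus
$T\otimes_\Lambda I_1=PI_1/XI_1=0$.

Restarting gives the same two properties for each layer $I_{n+1}/I_n$. They
pass to $I_n$ because $\T$ is closed under extensions and the tensor product is
right exact. Now $I_n^2=0$ because $I_n$ annihilates $\T$. The other two
identities follow by taking $T=\Lambda/\Lambda f\Lambda$ and
$T=\Coker\partial$. The first of these modules lies in $\T$ because all its
composition factors do.
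\end{proof}

The following lemma produces elements of $I_1$.

\begin{lemma}\label{lem:cyclic}
Let $g\in\Lambda$ satisfy $g\Lambda\in\T$ and $T\otimes_\Lambda\Lambda g=0$ for
all $T\in\T$. For every pointed presentation $\xi$ there is
$z=(p,1)\in P^{-1}\oplus\Lambda$ with $zg\Lambda\subseteq tK_\xi$. In
particular, $g\in I_1$.
\end{lemma}

\begin{proof}
Since $\Coker\partial\otimes_\Lambda\Lambda g=0$, we have
$\partial(P^{-1}g)=P^0g$. Choose $p$ with $\partial(p)g=xg$. Then
$zg\in K_\xi$, and $zg\Lambda$ is a homomorphic image of $g\Lambda\in\T$.
\end{proof}

\section{Even steps and the exact stabilization index}\label{sec:even}

\begin{proposition}\label{prop:even}
The following conditions are equivalent:
\begin{enumerate}
\item $G^{(2)}$ is an equivalence.
\item $\Ext^2_{\Lambda_1}(T,F)\to\Ext^2_\Lambda(T,F)$ is surjective for all
$T\in\T$ and $F\in\F$.
\item $\ker\partial\cap P^{-1}I_1\subseteq t(\ker\partial)$ for every map
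$\partial:P^{-1}\to P^0$ of finitely generated projectives with cokernel in
$\T$.
\end{enumerate}
In \textup{(iii)} it suffices to test one presentation of each $T\in\T$.
\end{proposition}

\begin{proof}
Put $F'=\Sigma^{-1}(F[1])\in\A'$. Apply Proposition~\ref{prop:chz}(ii) to the
torsion pair $(\F[1],\T)$ in $\B$, and shift by $\Sigma^{-1}$. This shows that
(i) holds exactly when all the canonical maps
\[
\YExt^2_{\A'}(T,F')\longrightarrow
\Hom_{\Db(\B)}(T,\Sigma^2F')=\Ext^1_\B(T,F[1])
\]
are surjective. The functor $G^{(1)}$ is $t$-exact for the hearts $\A'$ and
$\A$. By Proposition~\ref{prop:chz}(iii), it identifies the target with
$\Ext^2_\Lambda(T,F)$, and the canonical map with the map induced by the exact
embedding $\A'\simeq\mod\Lambda_1\subseteq\mod\Lambda$. So (i) and (ii) are
equivalent.

Fix a presentation $\partial$ of $T$, and put $K=\ker\partial$ and
$R=K\cap P^{-1}I_1$. Lemma~\ref{lem:two-sided} gives an exact sequence
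\begin{equation}\label{eq:reduction}
0\longrightarrow K/R\longrightarrow P^{-1}/P^{-1}I_1\longrightarrow
P^0/P^0I_1\longrightarrow T\longrightarrow0 .
\end{equation}
Every map $P^{-1}\to F$ vanishes on $P^{-1}I_1$. Hence the map in (ii) is
obtained from the inclusion $\Hom(K/R,F)\subseteq\Hom(K,F)$ by dividing both
sides by the restrictions of maps $P^{-1}\to F$. It is surjective if and only
if every map $K\to F$ vanishes on $R$. This holds for all $F\in\F$ if and only
if $R\subseteq tK$.
\end{proof}

\begin{corollary}\label{cor:monotone}
If $G^{(m)}$ is an equivalence, then so is $G^{(m+1)}$. Hence $G^{(m)}$ is an
equivalence exactly when $m\ge\sigma_\Lambda(\T)$, and
$h_\Lambda(\T)=\lfloor\sigma_\Lambda(\T)/2\rfloor$.
\end{corollary}

\begin{proof}
By restarting, we may assume that $m\le2$. If $m=1$, then $I_1=0$ and
Proposition~\ref{prop:even}(iii) holds. Let $m=2$, and choose $\xi$ with
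$L_\xi=I_1$. The module $K_\xi$ is the kernel of a map
$P^{-1}\oplus\Lambda\to P^0$ with cokernel in $\T$. Therefore
$R=K_\xi\cap(P^{-1}\oplus\Lambda)I_1$ lies in $tK_\xi$. By
\eqref{eq:reduction}, the reduction $\bar\xi$ of $\xi$ modulo $I_1$ has
$K_{\bar\xi}=K_\xi/R$, with torsion submodule $tK_\xi/R$. Thus
$L_{\bar\xi}=0$, and Theorem~\ref{thm:formula} over $\Lambda_1$ gives
$I_2=I_1$. The remaining assertions follow from \eqref{eq:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (i) is Theorem~\ref{thm:formula}, and (ii) is
Proposition~\ref{prop:even}. For (iii), use Corollary~\ref{cor:monotone} and,
when $h\ge1$, restart at $\Lambda_{h-1}$.
\end{proof}

We now show that the failure of an even step forces a large layer.

\begin{proposition}\label{prop:corners}
Suppose that $G^{(2)}$ is not an equivalence, and put $L=I_1$. Then $eLe$,
$fLe$ and $fLf$ are all nonzero. In particular, $\ell(eL)\ge1$ and
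$\ell(fL)\ge2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:even}, there is a presentation $\partial$ with
$P^0\in\add e\Lambda$ such that $R=\ker\partial\cap P^{-1}L$ is not contained
in $t(\ker\partial)$. In particular, $R\notin\T$.

If $Lf=0$, then all composition factors of $R\subseteq P^{-1}L$ lie in $\T$,
so $R\in\T$. If $eL=0$, then $P^0L=0$, so $R=P^{-1}L\in\add L\subseteq\T$.
Hence $Lf\ne0$ and $eL\ne0$. Since $L=\Lambda fL$, we also have $fLf\ne0$.
Finally, $eL$ and $fL$ are nonzero summands of $L\in\T$. Their tops lie in
$\T$, so $eLe\ne0$ and $fLe\ne0$.
\end{proof}

\begin{corollary}\label{cor:other}
One has $\sigma_\Lambda(\T)\le2+\ell(\rad^2\Lambda)$. The bimodule
$J_\T=\Ann\T\cap\Ann\F$ has length at least $3h_\Lambda(\T)-2$.
\end{corollary}

\begin{proof}
Put $n=\lfloor(\sigma_\Lambda(\T)-1)/2\rfloor$. By restarting,
Proposition~\ref{prop:corners} applies to each of the first $n$ layers. So
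$eI_n=e\Lambda fI_n$ has length at least $n$, and $fI_n$ has at least $n$
composition factors in $\F$. These factors occur in $fI_n\rad\Lambda$, because
the top of $fI_n$ lies in $\T$. The direct sum $eI_n\oplus fI_n\rad\Lambda$
lies in $\rad^2\Lambda$, which proves the first assertion.

A simple bimodule has only one nonzero corner with respect to $e$ and $f$. So
each of the first $n\ge h_\Lambda(\T)-1$ layers has bimodule length at least
three. All $h_\Lambda(\T)$ nonzero layers lie in $J_\T$, which proves the
second assertion.
\end{proof}

The second assertion divides by three, up to an additive constant, the bound in
terms of $J_\T$ given in \cite[Corollary~4.9]{HH}.

\section{The optimal bound}\label{sec:bound}

\subsection{Algebras with small radical}
In this subsection we assume that $G^{(2)}$ is not an equivalence, and put
\[
L=I_1,\qquad M=I_2,\qquad\bar\Lambda=\Lambda/M,\qquad
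N=\rad\bar\Lambda,\qquad\bar P_i=e_i\bar\Lambda .
\]
Since $M^2=0$, both $L$ and $M$ are $\bar\Lambda$-bimodules. We have
\begin{equation}\label{eq:sum}
d_\Lambda=\ell(L)+\ell(M/L)+\ell(N).
\end{equation}

\begin{lemma}\label{lem:five}
One has $\ell(L)\ge3$, $\ell(N)\ge1$ and $\ell(L)+\ell(N)\ge5$. If
$\ell(L)=3$, there are indices $a,c,s$ such that:
\begin{enumerate}
\item $E=fL=e_aL$ is uniserial of length two, with top $S_c\in\T$ and socle
$S_s\in\F$;
\item $eL=eNE\simeq S_c$;
\item $e_cNe_s\ne0$ and $Ne_a\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:corners} gives $\ell(L)\ge3$. By
Lemma~\ref{lem:two-sided}, $0\ne eL=e\Lambda fL=eNfL$, so $N\ne0$.

Let $\ell(L)=3$. Then $eL=e_bL$ is simple for some $b$, and $E=fL$ has length
two. The module $E$ lies in $\T$ and has a composition factor in $\F$, so it is
not semisimple. This gives (i) and $e_cNe_s\ne0$. The simple module $eL=e_bNE$
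is a sum of homomorphic images of $E$. This gives (ii) and $e_bNe_a\ne0$.

It remains to exclude $\ell(L)=3$, $\ell(N)=1$. In that case $b=c$, and
$\bar P_c$ has length two. Hence $\bar P_b\simeq E\in\T$. But
$\bar P_b\otimes_\Lambda L=e_bL\ne0$, contrary to Lemma~\ref{lem:two-sided}.
\end{proof}

The next lemma is the only step in the upper bound that uses a ground field.

\begin{lemma}\label{lem:seven}
If $\Lambda$ is finite-dimensional over a field $k$ and $M\ne L$, then
$d_\Lambda\ge7$.
\end{lemma}

\begin{proof}
Suppose that $d_\Lambda\le6$. By \eqref{eq:sum} and Lemma~\ref{lem:five}, the
right module $M/L$ is simple, and $(\ell(L),\ell(N))$ is $(4,1)$ or $(3,2)$.
Write $M/L=e_u(M/L)e_v$. Lemma~\ref{lem:two-sided} gives $S_v\in\T$ and
$S_u\in\F$. In particular, $eM=eL$. Put $\delta_i=\dim_kS_i$. The dimension of
a left $e_i\Lambda e_i$-module is $\delta_i$ times its length.

Choose $\xi=(\partial,x)$ with $L_\xi=L$ and $P^0\in\add e\Lambda$, and put
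$K=K_\xi$. Fix $m\in e_uMe_v$ with $m\notin L$. We use two consequences of the
equality $\pi(tK)=L$.
\begin{enumerate}[label=(\alph*)]
\item If $Z\subseteq fM$ is a right submodule with $Z\in\T$ and $NZ=0$, then
$Z\subseteq L$. Indeed, $e\Lambda Z=0$, so $xZ=0$ and
$0\oplus Z\subseteq tK$.
\item By Lemma~\ref{lem:two-sided} there is $p\in P^{-1}Me_v$ with
$w=(p,m)\in K$. The module $w\Lambda$ is a quotient of $\bar P_v$ and embeds in
a direct sum of copies of $M$. Since $m\notin L$, we have $w\Lambda\notin\T$.
\end{enumerate}
Taking $Z=e_uM$ in (a) shows that $Ne_u\ne0$. By (b), $\bar P_v\notin\T$, and
hence $e_vN\ne0$.

\smallskip
\noindent\emph{Case 1: $\ell(N)=1$.}
Here $N=e_vNe_u$ has dimension $\delta_u$, and $M/L$ has dimension $\delta_v$.
Their left module structures give $\delta_v\mid\delta_u$ and
$\delta_u\mid\delta_v$. So $N$ is simple as a left module. Over $\bar\Lambda$,
the injective envelope of $S_u$ thus has length two and is isomorphic to
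$\bar P_v$, while all other simple modules are injective. As $Lf\ne0$, there is
a nonzero map from $L$ to the injective envelope of a simple module in $\F$.
Its image lies in $\T$, so it is not simple. Hence the image is $\bar P_v$,
contrary to $\bar P_v\notin\T$.

\smallskip
\noindent\emph{Case 2: $\ell(L)=3$ and $\ell(N)=2$.}
We use the notation of Lemma~\ref{lem:five}. The only composition factor of $M$
in $\F$ is $S_s$, and $Me_s=\soc E$.

We claim that $N=Ne_s$. Otherwise $N$ has composition factors $S_s$ and $S_j$
with $j\ne s$, and $Ne_s=e_cNe_s$. By (b), $S_s$ occurs in the radical of
$w\Lambda$, so $v=c$. The kernel of an epimorphism $\bar P_c\to E$ is zero or
$S_j$. Since $\bar P_c\notin\T$, it is $S_j$ and $S_j\in\F$. Then $S_j$ does
not occur in $w\Lambda$, so $w\Lambda$ is a quotient of $E\in\T$. This
contradicts (b) and proves the claim.

It follows that $a=u=s$ and $MN\subseteq\soc E$. If $v\ne c$, then $e_cN$ and
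$e_vN$ both have length one. If $v=c$, then $\bar P_c\not\simeq E$, so $N=e_cN$.
Thus $e_cN$ has dimension $\delta_s$ or $2\delta_s$, respectively, and this
dimension is divisible by $\delta_c$. Also $Ee_c$ is a left
$e_s\Lambda e_s$-module of dimension $\delta_c$, so $\delta_s\mid\delta_c$. Two
possibilities remain.

\smallskip
\noindent\emph{Case 2a: $\delta_c=\delta_s$.}
Take $0\ne g\in Ee_c$, so that $g\Lambda=E$. The left $e_s\Lambda e_s$-module
$Ee_c=fLe_c$ is simple. Hence $\Lambda g=\Lambda fLe_c=Le_c$ is a direct
summand of the left module $L$. By Lemmas~\ref{lem:two-sided}
and~\ref{lem:cyclic}, there is $z=(p',1)$ with $zE\subseteq tK$. Since $eM=eL$
and $P^0\in\add e\Lambda$, we have
\[
(x-\partial p')m\in P^0Me_v=P^0Le_v=\partial(P^{-1}Le_v).
\]
Here $Le_v=0$ if $v\ne c$, and $Le_v=\Lambda g$ if $v=c$. So there is
$q\in P^{-1}$, with $q=0$ if $v\ne c$, such that
\[
w'=zm+(qg,0)\in Ke_v .
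\]
For $\nu\in e_vN$ we have $m\nu\in E$, and hence
$w'\nu\equiv(qg\nu,0)$ modulo $zE$. Therefore the image of $w'\Lambda$ in
$K/zE$ is a quotient of $S_v$ if $v\ne c$, and a quotient of $g\Lambda=E$ if
$v=c$. In both cases $w'\Lambda+zE\in\T$. Thus $m=\pi(w')\in L$, a
contradiction.

\smallskip
\noindent\emph{Case 2b: $v=c$ and $\delta_c=2\delta_s$.}
Now $N=e_cNe_s$ is simple as a left module, say with generator $\nu$. Left
multiplication by $\nu$ maps $e_sMe_c$, of dimension $2\delta_c$, to
$eM\simeq S_c$, of dimension $\delta_c$. So there is $0\ne m'\in e_sMe_c$ with
$Nm'=0$. We have $m'\notin L$, since otherwise $m'$ would generate $E$, whereas
$NE\ne0$.

The module $m'\Lambda$ has top $S_c$, and its radical lies in $\soc E$. The
injective envelope of $S_s$ over $\bar\Lambda$ has length two, so it is
isomorphic to $E$. Hence $m'\Lambda$ is isomorphic to $S_c$ or to $E$, and it
lies in $\T$. Now (a) gives $m'\in L$, a contradiction.
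\end{proof}

\subsection{The general bound}

\begin{theorem}\label{thm:bound}
Let $\Lambda$ be right artinian and let $n\ge1$.
\begin{enumerate}
\item If $G^{(2n)}$ is not an equivalence, then $d_\Lambda\ge3n+2$.
\item If $G^{(2n+1)}$ is not an equivalence, then $d_\Lambda\ge3n+3$. If
moreover $\Lambda$ is a finite-dimensional algebra, then $d_\Lambda\ge3n+4$.
\end{enumerate}
Consequently $\sigma_\Lambda(\T)\le\max\{2,\lfloor2d_\Lambda/3\rfloor\}$, and
the inequalities of Theorem~\ref{thm:A} hold for finite-dimensional algebras.
\end{theorem}

\begin{proof}
In both cases none of $G^{(2)},G^{(4)},\dots,G^{(2n)}$ is an equivalence, by
Corollary~\ref{cor:monotone}. Restarting and applying
Proposition~\ref{prop:corners} to the first $n-1$ layers gives
\[
d_\Lambda=\ell(I_{n-1})+d_{\Lambda_{n-1}}\ge3(n-1)+d_{\Lambda_{n-1}} .
\]
Now restart at $\Lambda_{n-1}$. Lemma~\ref{lem:five} gives
$d_{\Lambda_{n-1}}\ge5$. In case (ii) we have $M\ne L$ by \eqref{eq:odd}, so
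$d_{\Lambda_{n-1}}\ge6$ by \eqref{eq:sum}. For a finite-dimensional algebra,
Lemma~\ref{lem:seven} raises this to $7$.

Put $\sigma=\sigma_\Lambda(\T)$ and suppose that $\sigma\ge3$. Apply (i) or
(ii) to $G^{(\sigma-1)}$. In general we obtain $3\sigma\le2d_\Lambda$, and for
a finite-dimensional algebra we obtain $3\sigma\le2d_\Lambda-1$. The bound on
the height follows from $h_\Lambda(\T)=\lfloor\sigma/2\rfloor$.
\end{proof}

\section{Square-zero extensions attaining the bound}\label{sec:examples}

\subsection{The extremal algebras}
Let $k$ be any field, and let $B$ be the Kronecker algebra over $k$, with
arrows $\alpha,\beta\in e_0Be_1$. Fix $n\ge1$ and scalars
$\epsilon_1,\dots,\epsilon_n$ with $\epsilon_i\ne\epsilon_{i+1}$ for all $i$.
For instance, they may alternate between $0$ and $1$. Let $M$ be the
$B$-bimodule with basis
\[
g_i\in e_1Me_0,\qquad r_i\in e_1Me_1,\qquad l_i\in e_0Me_0\qquad(1\le i\le n)
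\]
and arrow actions
\begin{equation}\label{eq:actions}
g_i\alpha=r_i,\qquad g_i\beta=\epsilon_ir_i,\qquad
\beta g_i=l_i,\qquad\alpha g_i=l_{i-1}.
\end{equation}
Basis symbols with index $0$ stand for zero, and the arrows annihilate $r_i$
and $l_i$ on both sides. We also use the bimodules
\[
M^-=M/kl_n,\qquad M^+=M\oplus kg^*,
\]
where $g^*\in e_1M^+e_0$ is annihilated by the arrows on both sides.

Let $M'$ be one of $M^-$, $M$, $M^+$, and let $\Lambda=B\ltimes M'$ be the
trivial extension. It has two simple modules and $\rad^3\Lambda=0$, and
$d_\Lambda$ equals $3n+1$, $3n+2$ or $3n+3$, respectively. Consider the torsion
class
\[
\T=\{X\in\mod\Lambda:X\alpha=Xe_1\}.
\]
Here $e=e_0$ and $f=e_1$. The left module $U=Be_1/k\alpha$ satisfies
$X\otimes_BU=Xe_1/X\alpha$. By \eqref{eq:actions}, the left module $M'$ has a
filtration whose factors are quotients of $U$. Hence $T\otimes_BM'=0$, and so
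$TM'=0$, for all $T\in\T$.

We regard $B$-modules as $\Lambda$-modules via $\Lambda\to B$. Projective
$B$-modules lie in $\F$, because their submodules are projective over $B$ and
no nonzero projective $B$-module lies in $\T$.

\begin{lemma}\label{lem:W}
Let $W=\{(p,\lambda)\in(e_1\Lambda)^2:\beta p=\alpha\lambda\}$. For $M'=M$, the
module $W$ is the direct sum of $0\oplus g_1\Lambda$ and a projective
$B$-module. In all three cases the second projection maps $tW$ into
$g_1\Lambda+kg^*$, where we put $g^*=0$ unless $M'=M^+$.
\end{lemma}

\begin{proof}
Since $\alpha$ and $\beta$ are linearly independent, $W\subseteq(e_1M')^2$. Let
$M'=M$. Then $We_1=(e_1Me_1)^2$, and $We_0$ has basis $w_i=(g_{i-1},g_i)$ for
$1\le i\le n$. We have $w_1B=0\oplus g_1\Lambda$. For $i\ge2$,
\[
w_i\alpha=(r_{i-1},r_i),\qquad
w_i\beta=(\epsilon_{i-1}r_{i-1},\epsilon_ir_i).
\]
Since $\epsilon_{i-1}\ne\epsilon_i$, these two elements span
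$kr_{i-1}\oplus kr_i$, and $w_iB\simeq e_0B$. Therefore
\[
W=w_1B\oplus\bigoplus_{i=2}^nw_iB\oplus k(r_n,0),
\qquad k(r_n,0)\simeq e_1B .
\]
For $M^-$, the last summand is replaced by $g_n\Lambda\oplus0$, whose second
projection is zero. For $M^+$, there is one further summand $(kg^*)^2$.
\end{proof}

\begin{proposition}\label{prop:filtration}
For $1\le j\le n$, the ideal $I_j$ is spanned by $g^*$ and the elements
$g_i,r_i,l_i$ with $i\le j$. Thus $\sigma_\Lambda(\T)\ge2n$. If $M'$ is $M$ or
$M^+$, then $\sigma_\Lambda(\T)\ge2n+1$.
\end{proposition}

\begin{proof}
The modules $g_1\Lambda$ and $g^*\Lambda$ lie in $\T$, and $\Lambda g_1$ and
$\Lambda g^*$ are quotients of $U$. So $g_1,g^*\in I_1$ by
Lemma~\ref{lem:cyclic}.

Let $\partial:e_1\Lambda\to e_0\Lambda$ be left multiplication by $\beta$. Its
cokernel has basis $e_0,\alpha$ and lies in $\T$. For $\xi=(\partial,\alpha)$
we have $K_\xi=W\oplus e_0\Lambda$. By Theorem~\ref{thm:formula} and
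Lemma~\ref{lem:W},
\[
e_1I_1\subseteq e_1L_\xi=\pi(tW)\subseteq g_1\Lambda+kg^* .
\]
Since $I_1=\Lambda e_1I_1$, the ideal $I_1$ is spanned by $g_1,r_1,l_1,g^*$.
For $n\ge2$, the quotient $\Lambda/I_1$ and its torsion class arise from the
same construction with scalars $\epsilon_2,\dots,\epsilon_n$, and with no
summand $kg^*$. Induction gives the description of $I_j$. Since
$I_n\ne I_{n-1}$, the functor $G^{(2n-1)}$ is not an equivalence.

Now let $M'$ be $M$ or $M^+$. To show that $G^{(2n)}$ is not an equivalence,
restart at $\Lambda_{n-1}$, so that $n=1$. For the map $\partial$ above,
$\ker\partial=kr_1\oplus kg^*$ is contained in $e_1I_1$. Its summand
$kr_1\simeq S_1$ lies in $\F$. Thus condition (iii) of
Proposition~\ref{prop:even} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The inequalities are proved in Theorem~\ref{thm:bound}. For $d=3n+1$, $3n+2$
and $3n+3$ with $n\ge1$, the bound on $\sigma_\Lambda(\T)$ equals $2n$, $2n+1$
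and $2n+1$, respectively. By Proposition~\ref{prop:filtration}, it is attained
by $B\ltimes M^-$, $B\ltimes M$ and $B\ltimes M^+$.

For $1\le d\le3$, take the path algebra with $d$ arrows from $0$ to $1$, and
the torsion pair $(\add S_1,\add S_0)$. Every arrow satisfies the hypotheses of
Lemma~\ref{lem:cyclic}. Hence $I_1\ne0$ and $\sigma_\Lambda(\T)=2$. In all
cases the height bound is attained as well, because
$h_\Lambda(\T)=\lfloor\sigma_\Lambda(\T)/2\rfloor$.
\end{proof}

\subsection{Two-term silting complexes}
To obtain a functorially finite torsion class, we let different copies of $B$
act on the two sides of $M$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $B'$ and $B''$ be copies of $B$, with idempotents $e_i'$ and $e_i''$.
Regard $M$ as a $B'$--$B''$-bimodule by \eqref{eq:actions}, and put
$\Gamma=(B'\times B'')\ltimes M$. Its quiver is acyclic and $d_\Gamma=3n+4$.

Let $\T$ consist of the $\Gamma$-modules whose $B'$-component is injective and
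whose $B''$-component has no nonzero projective summand. This is a torsion
class, since $B$ is hereditary. We have $f=e_1'+e_1''$, and projective
$B''$-modules lie in $\F$. Every injective $B'$-module $X$ satisfies
$X\alpha=Xe_1'$. As before, it follows that $T\otimes_{B'\times B''}M=0$ and
$TM=0$ for $T\in\T$. Therefore
\[
\T=\Fac\bigl(\Hom_k(B',k)\oplus\tau^{-1}B''\bigr),
\]
where $\tau$ is the Auslander--Reiten translation of $B''$. A torsion class of
the form $\Fac X$ is functorially finite, and every functorially finite torsion
class is induced by a two-term silting complex
\cite[Proposition~1.1, Theorems~2.7 and~3.2]{AIR}.

Lemma~\ref{lem:cyclic} again gives $g_1\in I_1$. For the reverse inclusion,
take $x=(\alpha,0)$ and
\[
\partial:(e_1'\Gamma)^3\longrightarrow(e_0'\Gamma)^2,\qquad
(p_1,p_2,p_3)\longmapsto(\beta p_1+\alpha p_2,\ \alpha p_3-\beta p_2).
\]
Over $B'$, this matrix presents the injective envelope $T$ of the simple module
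at $e_1'$. Since $T\otimes_{B'}M=0$, it also presents $T$ over $\Gamma$. So
$\xi=(\partial,x)$ is a pointed presentation, and
$K_\xi=K'\oplus(1-e_1')\Gamma$, where
\[
K'=\{(p_1,p_2,p_3,\lambda)\in(e_1'\Gamma)^4:
\beta p_1=\alpha(\lambda-p_2),\ \beta p_2=\alpha p_3\}.
\]
The pairs $(p_1,\lambda-p_2)$ and $(p_2,p_3)$ identify $K'$ with $W\oplus W$,
where $W$ is the module of Lemma~\ref{lem:W}, now over $B''$. By that lemma,
$tW=0\oplus g_1\Gamma$. So every element of $tK'$ has $p_2=0$ and
$\lambda\in g_1\Gamma$. This gives $e_1'I_1\subseteq g_1\Gamma$. Moreover,
$e_1''I_1=0$, because $e_1''\Gamma$ is simple and $I_1\subseteq\rad\Gamma$.
Hence $I_1=\Gamma fI_1$ is spanned by $g_1,r_1,l_1$.

By induction, $I_j$ is spanned by the elements $g_i,r_i,l_i$ with $i\le j$, for
$1\le j\le n$. Over $\Gamma/I_n=B'\times B''$, the same computation has $W=0$
and shows that the first ideal is zero. Thus $h_\Gamma(\T)=n$.
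\end{proof}

\begin{thebibliography}{9}

\bibitem{AIR}
T.~Adachi, O.~Iyama and I.~Reiten,
\emph{$\tau$-tilting theory},
Compos. Math. \textbf{150} (2014), 415--452.

\bibitem{BBD}
A.~A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem{BZ}
A.~B.~Buan and Y.~Zhou,
\emph{A silting theorem},
J. Pure Appl. Algebra \textbf{220} (2016), 2748--2770.

\bibitem{CHZ}
X.-W.~Chen, Z.~Han and Y.~Zhou,
\emph{Derived equivalences via HRS-tilting},
Adv. Math. \textbf{354} (2019), 106749; arXiv:1804.05629.

\bibitem{HH}
Z.~Han and P.~He,
\emph{Ideal filtrations and stabilization in alternating HRS tilting},
arXiv:2610.14914.

\bibitem{HRS}
D.~Happel, I.~Reiten and S.~O.~Smal{\o},
\emph{Tilting in abelian categories and quasitilted algebras},
Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem{Noohi}
B.~Noohi,
\emph{Explicit HRS-tilting},
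J. Noncommut. Geom. \textbf{3} (2009), 223--259.

\bibitem{Pavon}
S.~Pavon,
\emph{Detecting derived equivalences with the CHZ criterion},
arXiv:2509.12983.

\bibitem{XYZ}
Z.~Xie, D.~Yang and H.~Zhang,
\emph{A differential graded approach to the silting theorem},
arXiv:2109.05657.

\end{thebibliography}
\end{document}
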